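\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\KK}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\RG}{R\Gamma_c}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Kk}{\mathcal K}
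\newcommand{\Ll}{\mathcal L}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ss}{\mathcal S}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\eps}{\varepsilon}

\title[Jordan decomposition of periods]{Jordan decomposition of periods of modular representations of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a finite field of odd characteristic $p$, let $K$ be a symmetric subgroup, and let $\ell\neq p$ be a prime. Bonnaf\'e and Rouquier proved that every $\ell$-block of $G^F$ is Morita equivalent to a quasi-isolated block of a Levi subgroup $L^F$. We prove that their equivalence respects periods: over the Witt vectors of $\Fl$, it matches the permutation module on $G^F/K^F$ with an explicit sum of signed permutation modules on symmetric spaces of $L$, compatibly with the action of the normalizer of $K$. There is no restriction on the involution, on $\ell$, or on the size of the field. This reduces the $\ell$-modular distinction problem for all finite symmetric spaces to quasi-isolated blocks, and extends Lusztig's multiplicity formula for strongly regular parameters to characteristic $\ell$. Finally, we obtain a product formula for the Galois, linear and twisted linear periods of all irreducible $\ell$-modular representations of $\GL_n(\mathbb F_q)$.
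\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\pi$ be a representation of a finite group over a ring $R$, and let $H$ be a subgroup. The elements of $\Hom_H(\pi,R)$ are the \emph{periods} of $\pi$, and $\pi$ is \emph{distinguished} if it has a non-zero period. For symmetric subgroups of finite reductive groups and $R=\mathbb C$, the basic result is Lusztig's formula for the periods of Deligne--Lusztig characters \cite{Lu}. See \cite{He,Ha,LN,Da} for some of its developments.

When $R$ is a field whose characteristic divides $|H|$, characters no longer determine periods, and much less is known. For $\GL_n$, the supercuspidal case was treated by S\'echerre \cite{Se}; see \cite{CLL} for lifting results on other groups. Kurinczuk, Matringe and S\'echerre \cite{KMS3} showed that the Godement--Jacquet gamma factor of a distinguished cuspidal representation of $\GL_n(\mathbb F_q)$ is the sign by which the normalizer of $H$ acts on the period. With this input they classified the Galois-distinguished cuspidal modular representations of $p$-adic $\GL_n$ \cite{KMS1,KMS2}. Their method relies on cuspidality and on tools special to $\GL_n$. Here we consider all representations, all reductive groups and all involutions.

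\subsection{Jordan decomposition}\label{sec intro JD}
Let $G$ be a connected reductive group over $\overline{\mathbb F}_p$, with $p$ odd, and let $F$ be the Frobenius endomorphism of an $\mathbb F_q$-structure. Fix a prime $\ell\ne p$ and let $\Lambda$ be the ring of Witt vectors of $\Fl$. The algebra $\Lambda G^F$ is the product of the algebras $\Lambda G^Fe_s$, where $s$ runs over the rational classes of semisimple elements of order prime to $\ell$ in the dual group $G^*$.

Fix such an $s$. Let $L$ be an $F$-stable Levi subgroup of $G$ dual to \emph{the smallest Levi subgroup of $G^*$ containing $C_{G^*}(s)$}, so that $s$ is quasi-isolated in $L^*$. Choose a parabolic subgroup $P=LV$, not necessarily $F$-stable, and set
\[
\DL_V=\{g\in G\ |\ g^{-1}F(g)\in F(V)\},\qquad h=\dim V+\dim(V\cap F(V)).
\]
We let $l\in L^F$ act on $\DL_V$ by $g\mapsto gl^{-1}$. By \cite[Th\'eor\`eme B$'$]{BR}, the functor
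\[
\Rr(\sigma)=\big(H_c^h(\DL_V,\Lambda)\otimes\sigma\big)_{L^F}
\]
is an equivalence from $\Lambda L^Fe_s$-modules to $\Lambda G^Fe_s$-modules.

\subsection{Our main results}
Let $\theta$ be an involution of $G$ commuting with $F$, and set
\[
K=(G^\theta)^\circ,\qquad X=G/K,\qquad N=\{g\in G\ |\ g^{-1}\theta(g)\in Z(G)\},\qquad \Omega=N^F/K^F.
\]
The group $\Omega$ acts on $X$ by $n\cdot gK=gn^{-1}K$, and on periods by $\mu\mapsto\mu\circ\pi(n)^{-1}$. A point $x=gK$ defines the involution $\theta_x=\Ad(g)\theta\Ad(g)^{-1}$. The set
\[
X_L=\{x\in X\ |\ \theta_x(L)=L\}
\]
is a finite union of symmetric spaces of $L$, and $\Gamma=L^F\times\Omega$ acts on $X_L^F$.

For $x\in X_L^F$, let $M_x$ be the centralizer in $G$ of the torus $(Z(L)^{\theta_x})^\circ$. For $(l,\omega)$ in the stabilizer $\Gamma_x$, let $l_s$ be the semisimple part of $l$, and put
\[
\eps_x(l,\omega)=\sg(M_x)\,\sg(L)\,\sg(C^\circ_{M_x}(l_s))\,\sg(C^\circ_L(l_s)),
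\]
where $\sg(H)$ is $-1$ to the power the $\mathbb F_q$-rank of $H$. We will see that $\eps_x$ is a character of $\Gamma_x$. When $L$ is a torus, its restriction to $L_x^F$ is the character introduced in \cite{Lu}. Set
\[
\Lambda[X_L^F,\eps]=\bigoplus_{x\in\Gamma\backslash X_L^F}\Ind_{\Gamma_x}^{\Gamma}(\eps_x).
\]

\begin{theo}\label{main}
There is an isomorphism of $\Lambda[G^F\times\Omega]$-modules
\[
e_s\Lambda[G^F/K^F]\ \simeq\ \Rr\big(e_s\Lambda[X_L^F,\eps]\big).
\]
\end{theo}

In particular the two sides have isomorphic Hecke algebras. Since the theorem is integral, it applies to representations in families.

\begin{coro}\label{cor periods}
Let $R$ be a commutative $\Lambda$-algebra, let $\sigma$ be an $RL^Fe_s$-module and let $\pi=\Rr(\sigma)$. There is an $\Omega$-equivariant isomorphism, functorial in $\sigma$,
\[
\Hom_{RK^F}(\pi,R)\simeq\bigoplus_{x\in L^F\backslash X_L^F}\Hom_{RL_x^F}(\sigma,\eps_x).
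\]
The same holds with $\Ext^i$ in place of $\Hom$, for every $i$.
\end{coro}

Every irreducible $\Fl$-representation of $G^F$ is of the form $\Rr(\sigma)$ for some $s$. When $L$ is a torus, the corollary is a complete answer.

\begin{coro}\label{cor tori}
Suppose that $C_{G^*}(s)$ is a torus, so that $L=T$ is a maximal torus. Let $\vartheta:T^F\to\Fl^\times$ be the character attached to $s$, and let $\pi=\Rr(\vartheta)$. Then
\[
\dim\Hom_{K^F}(\pi,\Fl)=\#\{x\in T^F\backslash X_T^F\ |\ \vartheta=\eps_x\text{ on }T_x^F\}.
\]
Moreover, $\pi$ is distinguished if and only if it has a distinguished lift to characteristic zero.
\end{coro}

\subsection{Application to general linear groups}
An irreducible modular representation $\pi$ of $\GL_n(\kk)$, with $\kk$ finite, is determined by $s$ and by unipotent representations $\pi_i$ of groups $\GL_{m_i}(\kk_i)$. In Theorem \ref{thm GLn} we express the Galois, linear and twisted linear periods of $\pi$ as tensor products indexed by the eigenvalues of $s$.

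If $\pm1$ are not eigenvalues, the linear and twisted linear periods are given by the same product, which is built from \emph{Galois} periods of the $\pi_i$. We also compute the sign of the normalizer in this case. For cuspidal $\pi$ it is the value found in \cite[\S7]{KMS3} for the gamma factor.

Theorem \ref{main} gives no information when $s$ is quasi-isolated in $G^*$. In particular, we do not determine which unipotent modular representations are distinguished.

\subsection{Inspiration for our approach}
In characteristic zero Theorem \ref{main} is an identity of characters, which for tori is a case of Lusztig's formula. For $G=G_1\times G_1$ and the swap, it amounts to the independence of $\Rr$ of the parabolic subgroup, proved in \cite{BDR}. It is not a formal consequence of the Rickard equivalence of \cite{BDR}, and $\Rr$ does not in general preserve summands of permutation modules.

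We compute $\Rr^{-1}(e_s\Lambda[X^F])$ as the cohomology of a variety $Z$, in three steps.
\begin{enumerate}
\item Most $P$-orbits on $X$ contribute nothing, by the connected group argument of \cite{DL,Lu} (Section \ref{sec restriction}).
\item A torus acts on what remains. Localization in equivariant cohomology, in the manner of \cite{Qu}, reduces us to the case where $\theta_x(P)$ is opposite to $P$ (Section \ref{sec localization}).
\item In that case we compare $Z$ with a variety whose cohomology is a product of Jacobi sums (Sections \ref{sec split} and \ref{sec proof}). The rank one computations are modelled on \cite{LV}. An involution of $Z$ lets us match the Lefschetz numbers of the two varieties and of their fixed loci. A rigidity lemma, in the spirit of endosplit resolutions \cite{Ri2,Mi} and parity sheaves \cite{JMW}, then yields an isomorphism of modules.
\end{enumerate}
The use of fixed loci of $\ell$-subgroups follows \cite{Ri1,BDR}. For related uses of Smith theory in Deligne--Lusztig theory, see \cite{Co}.

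\section{Symmetric varieties and parabolic orbits}

\subsection{Conventions}
Varieties are quasi-projective over $\overline{\mathbb F}_p$. We treat universal homeomorphisms as isomorphisms, since they do not change \'etale cohomology. We write $\KK$ for an algebraic closure of the fraction field of $\Lambda$. A \emph{Kummer local system} on a torus is a local system of rank one and of finite order prime to $p$.

An automorphism $\gamma$ of finite order of a variety $W$ has a $p'$-part $\gamma_s$ and a $p$-part $\gamma_u$. The alternating trace $\tr(\gamma\,|\,W)$ of $\gamma$ on $H_c^*(W,\KK)$ is an integer, and
\begin{equation}\label{DLfix}
\tr(\gamma\,|\,W)=\tr(\gamma_u\,|\,W^{\gamma_s})
\end{equation}
by \cite[\S3]{DL}. A connected group acting on $W$ acts trivially on its cohomology \cite[\S6]{DL}.

\subsection{Fixed points}
Let a finite $p'$-group $C$ act on an algebraic group $H$, and compatibly on a homogeneous space $W$ of $H$. Taking $C$-invariants in tangent spaces gives the following fact \cite{Ric}:
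\begin{equation}\label{Rich}
W^C\text{ is a finite union of $(H^C)^\circ$-orbits, each of them open in }W^C.
\end{equation}
If $H$ is connected unipotent then $H^C$ is connected and $H^1(C,H)$ is trivial. So if moreover $w\in W^C$ has connected stabilizer, then $W^C=H^Cw$.

\begin{defi}
A \emph{symmetric $G$-variety} is a $G$-variety $X$ with finitely many orbits, all open, together with automorphisms $\theta_x$ of $G$, for $x\in X$, such that
\[
\theta_x^2=1,\qquad \theta_{gx}=\Ad(g)\theta_x\Ad(g)^{-1},\qquad (G^{\theta_x})^\circ\subseteq G_x\subseteq G^{\theta_x}.
\]
\end{defi}

Let $C$ be a finite solvable $p'$-group of automorphisms of $(G,X,(\theta_x))$. Then $G_C=(G^C)^\circ$ is reductive, and $X^C$ is a symmetric $G_C$-variety by \eqref{Rich}. If $C$ stabilizes $L$ and $P=LV$, then $L_CV^C$ is a parabolic subgroup of $G_C$ with Levi factor $L_C=(L^C)^\circ$. See \cite[\S1]{DM} and \cite[\S3]{BDR}.

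A Borel subgroup $B\supseteq T$ has finitely many orbits on $X$, and each contains a point $x$ with $\theta_x(T)=T$ \cite{Sp}.

\subsection{Parabolic orbits}
Let $P=LV$ be a parabolic subgroup and $A=Z(L)^\circ$. Define $X_L$ as in the introduction. For an involutive automorphism $\tau$ of $A$, let $X^\tau$ be the set of $x\in X_L$ such that $\theta_x|_A=\tau$. It is stable under $L$.

\begin{lemm}\label{lem orbits}
Let $x\in X_L$.
\begin{enumerate}
\item One has $P_x=L_xV_x$, and $V_x$ is connected. Hence $vlx\mapsto lx$ defines an $L$-equivariant map $r_V:Px\to Lx$, whose fibres are the $V$-orbits.
\item If $y\in Px$ and $\theta_y$ stabilizes a maximal torus of $L$, then $y\in Lx$. In particular $Px\cap X_L=Lx$.
\item The set $VX^\tau$ is locally closed in $X$, and each $P$-orbit in it is open in it.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $\theta=\theta_x$ and $V_1=V\cap\theta(V)$. Then $P_x$ lies in $P\cap\theta(P)=L\ltimes V_1$, and $V_1^\theta$ is connected, hence fixes $x$. This proves (1).

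For (2), we may assume that $y=vx$ with $v\in V$. The Levi factors of the $\theta_y$-stable group $P\cap\theta_y(P)$ are Levi factors of $P$. The unique one containing the given torus is therefore $L$, so $\theta_y(L)=L$. Thus $v^{-1}Lv$ is a $\theta$-stable Levi factor of $P\cap\theta(P)$. As $V$ acts simply transitively on the Levi factors of $P$, we get $v\in V_1^\theta$ and $y=x$.

For (3), take $x\in X^\tau$ and work in the orbit $Gx$. By \eqref{Rich}, the map $\varphi(gx)=g\theta(g)^{-1}$ is finite \'etale onto an open and closed subset of $\{g\ |\ \theta(g)=g^{-1}\}$. It sends $X^\tau$ into $L$, hence $VX^\tau$ into $P\theta(P)$. Now $P\theta(P)$ is homogeneous under $P\times P$, and its involution $g\mapsto\theta(g)^{-1}$ is compatible with the swap. By \eqref{Rich}, the $P$-orbits in the locally closed set $\varphi^{-1}(P\theta(P))$ are finite in number and open in it.
\end{proof}

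Thus $r_V$ is defined on $VX^\tau$.

\section{Deligne--Lusztig restriction of the permutation module}\label{sec restriction}

In this section and the next, $X$ is a symmetric $G$-variety with a compatible Frobenius endomorphism $F$. We let $L$ be any $F$-stable Levi subgroup, $P=LV$ and $V'=F(V)$, and define $\DL_V$ and $h$ as in \S\ref{sec intro JD}. We fix a finite group $\Omega$ acting on $X$, commuting with $G$ and $F$, and such that $\theta_{\omega x}=\theta_x$. We put $\Gamma=L^F\times\Omega$.

\subsection{Series}
Fix a rational series of $L^F$ of order prime to $\ell$, with central idempotent $e\in\Lambda L^F$. It consists of pairs $(T,\vartheta)$, where $T$ is an $F$-stable maximal torus of $L$ and $\vartheta$ is a character of $T^F$. Through the Lang covering, $\vartheta$ defines a Kummer local system $\Kk_\vartheta$ on $T$, and $F^*\Kk_\vartheta\simeq\Kk_\vartheta$. The pairs $(T,\Kk_\vartheta)$ all lie in one $L$-conjugacy class of pairs $(T,\Kk)$, which we call the \emph{class} of $e$.

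The series is \emph{super-regular in $G$} if the stabilizer $W(\Kk)$ of $\Kk$ in the Weyl group of $G$ lies in the Weyl group of $L$. In dual terms, this means that $C_{G^*}(s)\subseteq L^*$. We use the following results.
\begin{enumerate}
\item[(BR1)] The Deligne--Lusztig complexes of the pairs $(T,\vartheta)$ in the series, for all Borel subgroups of $L$ containing $T$, generate the category of perfect $\Lambda L^Fe$-complexes \cite[Th\'eor\`eme A and \S11.3]{BR}.
\item[(BR2)] If the series is super-regular in $G$, then $e\RG(\DL_V,\Lambda)$ has cohomology only in degree $h$, and this cohomology is projective over $\Lambda G^F$ \cite[Th\'eor\`eme 11.7]{BR}.
\item[(BR3)] If the series is super-regular in $G$ and $Q\subseteq L^F$ is an $\ell$-subgroup, then the image $\br_Q(e)$ of $e$ under the Brauer morphism is a sum of idempotents of series of $L_Q^F$ which are super-regular in $G_Q$ \cite[Proposition 4.11, Theorem 4.14]{BDR}.
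\end{enumerate}
They are stated over large finite extensions of $\mathbb Z_\ell$, and hold over $\Lambda$ by faithful flatness.

\subsection{The varieties}
For a $P$-stable locally closed subset $O\subseteq X$, put
\[
\Zt(O)=\{(y,v)\in O\times V'\ |\ y=vF(y)\}.
\]
By Lang's theorem, $(g,x)\mapsto(g^{-1}x,g^{-1}F(g))$ identifies $(\DL_V\times X^F)/G^F$ with $\Zt(X)$. Hence, as complexes of $\Gamma$-modules,
\begin{equation}\label{eq tensor}
\RG(\Zt(X),\Lambda)\simeq\RG(\DL_V,\Lambda)\otimes^{\mathbb L}_{\Lambda G^F}\Lambda[X^F].
\end{equation}
For an $L$-stable subset $\oo\subseteq X^\tau$, put
\[
Z(\oo)=\{y\in V\oo\cap V'F(\oo)\ |\ r_{V'}(y)=F(r_V(y))\}.
\]
The equation says that $y$ and $F(y)$ lie in the same $V'$-orbit. So the projection $\Zt(V\oo)\to Z(\oo)$ is a torsor under the connected unipotent groups $V'_y$. If $\oo$ is an orbit of $L\times\Omega$, these groups have constant dimension $a$, and
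\begin{equation}\label{eq shift}
\RG(\Zt(V\oo),\Lambda)\simeq\RG(Z(\oo),\Lambda)[-2a]
\end{equation}
equivariantly under $\Gamma$.

\subsection{Relevant points}
We call $x\in X$ \emph{relevant} if there is a pair $(T,\Kk)$ in the class of $e$ such that $\theta_x(T)=T$ and $\theta_x^*\Kk\simeq\Kk^{-1}$. The set of relevant points is stable under $L$, $\Omega$ and $F$. It does not change if the series is replaced by its inverse.

\begin{lemm}\label{lem irrelevant}
If the $P$-orbit $O$ contains no relevant point, then $e\RG(\Zt(O),\Lambda)=0$.
\end{lemm}

\begin{proof}
Suppose that this complex is non-zero. By (BR1) and transitivity of Deligne--Lusztig varieties, there are a pair $(T,\vartheta)$ in the series and a Borel subgroup $B=TU\subseteq P$ such that the cohomology of
\[
\{(y,u)\in O\times F(U)\ |\ y=uF(y)\}
\]
has a non-zero $\vartheta$-part for the action of the $\ell'$-part of $T^F$. The same is then true with $O$ replaced by some $B$-orbit $Bx\subseteq O$, where $\theta_x(T)=T$. By \eqref{eq shift} for $B$, it is true for
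\[
Z_T=\{y\in Bx\cap F(Bx)\ |\ r_{F(U)}(y)=F(r_U(y))\}.
\]

The torus $T^+=(T^{\theta_x})^\circ$ fixes $Tx$ pointwise. Therefore the group
\[
T_1=\{t\in T\ |\ t^{-1}F(t)\in F(T^+)\}\supseteq T^F
\]
acts on $Z_T$, and $\vartheta$ must be trivial on $T^F\cap T_1^\circ$. This is the monodromy group of the Lang covering over $F(T^+)$. So $\Kk_\vartheta$ is trivial on $F(T^+)$, hence on $T^+$. Pulling back by $t\mapsto t\theta_x(t)$ shows that $x$ is relevant.
\end{proof}

\begin{lemm}\label{lem relevant}
Suppose that $X$ is homogeneous and that the series is super-regular in $G$.
\begin{enumerate}
\item If one relevant point lies in $X^\tau$, then all of them do.
\item If $L^*$ is the smallest Levi subgroup containing $C_{G^*}(s)$, then all relevant points lie in $X_L$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $x\in X^\tau$ and $x'$ be relevant. After moving $x'$ by $L$, we may assume that they are relevant for the same pair $(T,\Kk)$. Then $\theta_{x'}=\Ad(n)\theta_x$, where $n$ normalizes $T$ and fixes $\Kk$. So $n\in L$, which proves (1).

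Under the hypothesis of (2), one has $A=(T^{W(\Kk)})^\circ$. If $x$ is relevant for $(T,\Kk)$, then $\theta_x$ normalizes $W(\Kk)$. It therefore stabilizes $A$ and $L=C_G(A)$.
\end{proof}

\begin{prop}\label{prop concentration}
Suppose that the series is super-regular in $G$, and let $\oo$ be an $L$-orbit in $X_L$. Then $eH_c^*(\Zt(V\oo),\Lambda)$ is torsion-free and concentrated in degree $h$.
\end{prop}

\begin{proof}
We may assume that $X=G\oo$ is $F$-stable, for otherwise $\Zt(V\oo)$ is empty. Let $\oo\subseteq X^\tau$. If $X^\tau$ has no relevant point, then neither has $V\oo$ by Lemma \ref{lem orbits}(2), and the cohomology vanishes. Otherwise, Lemmas \ref{lem irrelevant} and \ref{lem relevant}(1) give
\begin{equation}\label{eq one stratum}
e\RG(\Zt(X),\Lambda)\simeq e\RG(\Zt(VX^\tau),\Lambda).
\end{equation}
The left side has the stated property by \eqref{eq tensor} and (BR2). Finally $\Zt(V\oo)$ is open and closed in $\Zt(VX^\tau)$, by Lemma \ref{lem orbits}(3).
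\end{proof}

\section{Reduction to split parabolic subgroups via localization}\label{sec localization}

Let $\tau$ commute with $F$. Put $S=(A^\tau)^\circ$ and $M=C_G(S)$. The torus $S$ fixes $X^\tau$ pointwise and normalizes $V$ and $V'$. \emph{It therefore acts on $Z(X^\tau)$}, although its elements need not be fixed by $F$. This action commutes with $\Gamma$.

Let $Z_M(X^\tau)$ be the variety analogous to $Z(X^\tau)$ for the group $M$, its parabolic subgroup $P\cap M$, and the symmetric $M$-variety $MX^\tau$.

\begin{prop}\label{prop localization}
If the series is super-regular in $G$, then $eH_c^*(Z(X^\tau),\Lambda)$ and $eH_c^*(Z_M(X^\tau),\Lambda)$ are isomorphic as ungraded $\Lambda\Gamma$-modules.
\end{prop}

\begin{proof}
We treat each $(L\times\Omega)$-orbit $\oo\subseteq X^\tau$ separately. For $j\geqslant0$, let $Z_j\subseteq Z(\oo)$ be the fixed locus of the $\ell^j$-torsion subgroup $C=S[\ell^j]$. For $x\in X^\tau$ we have $(Vx)^C=V^Cx$, and likewise for $V'$. So $Z_j$ is the variety $Z(\oo)$ formed with the $F$-stable group $G_C\supseteq L$, in which the series is still super-regular. By Proposition \ref{prop concentration} and \eqref{eq shift}, the module $H_j=eH_c^*(Z_j,\Lambda)$ is torsion-free and lies in a single degree. We have $Z_0=Z(\oo)$, and $Z_j=Z_M(\oo)$ for large $j$. It thus suffices to prove that $H_j\simeq H_{j+1}$.

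The torus $S'=S/S[\ell^j]$ acts on $Z_j$, and $Z_{j+1}$ is the fixed locus of $S'[\ell]$. Consider $S'$-equivariant cohomology with compact support. It is a module over the polynomial ring $\mathcal A=H^*(BS',\Lambda)$ on the character group of $S'$. After applying $e$, the Leray spectral sequences over $BS'$ for $Z_j$ and $Z_{j+1}$ each have a single row. The corresponding $\mathcal A\Gamma$-modules are therefore $\mathcal A\otimes H_j$ and $\mathcal A\otimes H_{j+1}$.

The complement $Z_j\smallsetminus Z_{j+1}$ has a finite stratification by $S'$-stable subvarieties, each carrying an invertible eigenfunction whose weight $\chi$ is non-trivial on $S'[\ell]$. On such a stratum the class of $\chi$ acts by zero, and this class is not in $\ell\mathcal A$. So the equivariant cohomology of the complement vanishes after localizing at the prime ideal $\ell\mathcal A$. Hence $H_j$ and $H_{j+1}$ become isomorphic $\Gamma$-modules over this localization.

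It follows that the determinant is a non-zero polynomial function on $\Hom_{\Lambda\Gamma}(H_j,H_{j+1})\otimes\Fl$. As $\Fl$ is infinite, some element of $\Hom_{\Lambda\Gamma}(H_j,H_{j+1})$ is invertible.
\end{proof}

The roots of $M$ are trivial on $S$, so $\tau$ acts by $-1$ on their restrictions to $A$. Thus, for $x\in X^\tau$, the involution $\theta_x$ sends $V\cap M$ and $V'\cap M$ to their opposites.

\section{Lefschetz numbers in the split case}\label{sec split}

\subsection{Split data}
For the sake of an induction, we no longer require $F$ to be defined on $G$.

\begin{defi}
A \emph{split datum} $\Dd$ consists of:
\begin{itemize}
\item a connected reductive group $G$, with two parabolic subgroups $LV$ and $LV'$;
\item a symmetric $G$-variety $X$ and an $L$-stable subset $\Oo\subseteq X_L$ with $X=G\Oo$, such that $\theta_x$ sends $V$ and $V'$ to their opposites for all $x\in\Oo$;
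\item compatible Frobenius endomorphisms $F$ of $L$ and $\Oo$.
\end{itemize}
\end{defi}

For $x\in\Oo$, the groups $V_x$ and $V'_x$ are trivial. The orbits $LVx$ and $LV'x$ are open in $Gx$, by the proof of Lemma \ref{lem orbits}(3). Hence $Gx\cap\Oo=Lx$. We write $r=r_V$, $r'=r_{V'}$ and $h=\dim V+\dim(V\cap V')$, and set
\[
Y=V\Oo\cap V'\Oo,\qquad Z=\{y\in Y\ |\ r'(y)=F(r(y))\},\qquad Y_x=\{y\in Y\ |\ r'(y)=x\}.
\]

Automorphisms of $\Dd$ are required to commute with $F$ on $L$ and $\Oo$. A finite solvable $p'$-group $C$ of automorphisms gives a split datum
\[
\Dd^C=(G_C,L_C,V^C,V'^C,G_C\Oo^C,\Oo^C,F).
\]
Its varieties are $Y^C$, $Z^C$ and $Y_x^C$. We denote its integer $h$ by $h(C)$.

\begin{lemm}\label{lem z}
If $G\neq L$, there is an automorphism $z$ of $\Dd$ of order $2$, acting non-trivially on $G$ and trivially on $L$ and $\Oo$, and commuting with all automorphisms of $\Dd$.
\end{lemm}

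\begin{proof}
Let $\nu$ be the primitive cocharacter of the adjoint group of $G$ which is a positive rational multiple of the sum of the coroots of $V$. It is centralized by $L$. The automorphism $z=\Ad(\nu(-1))$ is non-trivial because $\nu$ is primitive. For $x\in\Oo$ we have $\theta_x\nu=-\nu$, so $z$ commutes with $\theta_x$ and stabilizes $G_x^\circ$.

The group $LV$ has only one open orbit on $G/G_x^\circ$, which gives $G_x=L_xG_x^\circ$. So $z$ stabilizes $G_x$, and $z(gx)=z(g)x$ defines $z$ on $X$. The construction is canonical, whence the last assertion.
\end{proof}

\subsection{Products of Jacobi sums}
Let $B=TU$ be a connected solvable group and $\Kk$ a Kummer local system on $T$. A sheaf on a $B$-variety is \emph{$\Kk$-equivariant} if it is equivariant for the connected cyclic cover of $B$ defined by $\Kk$, with the kernel acting by the character that defines $\Kk$.

Let $B$ be a Borel subgroup. The stabilizers of its orbits on a symmetric variety have connected unipotent part, by Lemma \ref{lem orbits}(1). So a $\Kk$-equivariant local system of rank one on such an orbit has finite order prime to $p$, and is tame. Over $\KK$, every $\Kk$-equivariant local system on such an orbit is a sum of local systems of rank one.

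\begin{lemm}\label{lem rank one}
Take coefficients in $\KK$ or $\Fl$. Let $B_L\supseteq T$ be a Borel subgroup of $L$. Let $\Kk$ be a Kummer local system on $T$ such that $(\alpha^\vee)^*\Kk$ is non-trivial for every root $\alpha$ of $G$ outside $L$. Let $\Ee$ be a $\Kk$-equivariant local system of rank one on a $B_L$-orbit $\Ss\subseteq\Oo$. For $x\in\Oo$, the space
\[
H_c^*(Y_x\cap V\Ss,\ r^*\Ee)
\]
is zero if $x\notin\Ss$. If $x\in\Ss$, it is a line in degree $h$. Over $\KK$, if $G\neq L$, then $z$ acts on this line by $(-1)^{h-h(z)}$.
\end{lemm}

\begin{proof}
Choose $x_0\in\Ss$ such that $\theta=\theta_{x_0}$ stabilizes $T$. Take a minimal gallery
\[
B_LV=B_0,\ B_1,\ \dots,\ B_d=B_LV'
\]
of Borel subgroups containing $T$. Let $\alpha_i$ be the root of $B_{i-1}$ which is not a root of $B_i$. The set $\Sigma=\{\alpha_1,\dots,\alpha_d\}$ consists of the roots of $V$ which are not roots of $V'$. It is stable under $-\theta$, and contains no root fixed by $\theta$.

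Let $\Delta_0$ be the extension by zero of $r^*\Ee$ from $V\Ss=B_0x_0$ to $X$. Define $\Delta_i$ by averaging $\Delta_{i-1}$ over the root subgroup of $-\alpha_i$, so that
\[
(\Delta_i)_y=\RG\big(\mathbb A^1,\ t\mapsto(\Delta_{i-1})_{u_{-\alpha_i}(t)y}\big).
\]
Then $\Delta_i$ is $\Kk$-equivariant for $B_i$, and $z$-equivariant. The group $V'$ is the product of $V\cap V'$ and of the root subgroups of the $-\alpha_i$. So the cohomology to be computed is that of $(\Delta_d)_x$, shifted up by $2\dim(V\cap V')$.

We claim that $\Delta_i$ is the extension by zero of a local system of rank one on $B_ix_0$, placed in degree $\delta_1+\dots+\delta_i$, where
\[
\delta_i=\begin{cases}1&\text{if }\theta\alpha_i=-\alpha_i,\\
0&\text{if $\theta\alpha_i$ is a root of $B_{i-1}$},\\
2&\text{otherwise.}\end{cases}
\]
Assume this for $i-1$. Write $\alpha=\alpha_i$ and $B=B_{i-1}$. Let $P_\alpha$ be the group generated by $B$ and $B_i$, and let $\dot s\in P_\alpha$ represent the reflection in $\alpha$. The complex $\Delta_i$ is supported on $P_\alpha x_0$.

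For $y\in P_\alpha x_0$, let $C_y$ be the subset of $\mathbb P^1=B\backslash P_\alpha$ made of the $Bg$ such that $gy\in Bx_0$. The stalk $(\Delta_i)_y$ is the cohomology of a tame local system of rank one on $C_y\smallsetminus\{\infty\}$, where $\infty=B\dot s$. Suppose that $C_y$ is a curve containing $\infty$. The identity
\[
\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-t^{-1}\\t&0\end{pmatrix}\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
\]
shows that the monodromy at $\infty$ is that of $(\alpha^\vee)^*\Kk^{\pm1}$, which is non-trivial. We now use the standard description of the $B$-orbits in $P_\alpha x_0$ \cite{Sp,RS}.

\emph{Suppose that $\theta\alpha\neq-\alpha$.} There are two orbits, $Bx_0$ and $B\dot sx_0$. The set $C_y$ is a point if $\theta\alpha$ is a root of $B$, and an affine line otherwise. Moreover $\infty\notin C_y$ if and only if $y\in B_ix_0$. In that case we find a line in relative degree $0$ or $2$, respectively. If $\infty\in C_y$, we integrate either over the empty set or over $\Gm$ with non-trivial monodromy, and we find zero.

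\emph{Suppose that $\theta\alpha=-\alpha$.} By equivariance we may assume that $y=gx_0$, with $g$ in the $\SL_2$ attached to $\alpha$. The $\theta$-fixed torus $D$ of this $\SL_2$ fixes $x_0$ and contains a representative $\dot s$. Identify $U_\alpha\backslash\SL_2$ with $\mathbb A^2\smallsetminus\{0\}$, using coordinates $(a,b)$ which diagonalize $D$. The orbit $Bx_0$ corresponds to $ab\neq0$. By $D$-equivariance, the pull-back of $\Delta_{i-1}$ there comes from a Kummer local system $\mathcal M$ on $\Gm$ through the function $ab$. Its square is $(\alpha^\vee)^*\Kk^{\pm1}$, so $\mathcal M$ and $\mathcal M^2$ are both non-trivial.

We integrate over an affine line which avoids the origin. If it is parallel to an axis, we find $H_c^*(\Gm,\mathcal M)=0$. Otherwise $\infty\in C_y$, which means that $y\in\dot s^{-1}Bx_0=B_ix_0$. We then integrate over $\mathbb P^1$ minus three points, with non-trivial monodromies, and we find a line in relative degree $1$. This proves the claim.

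The roots of $\Sigma$ with $\theta\alpha\neq-\alpha$ come in pairs $\{\alpha,-\theta\alpha\}$. The member crossed first has $\delta=2$ and the other has $\delta=0$. Hence $\sum\delta_i=d$, and $d+2\dim(V\cap V')=h$. Since $B_dx_0\cap\Oo=\Ss$, the first two assertions follow.

As $z$ commutes with $B_L$, it remains to find its action at $x=x_0$. At step $i$ it acts on the coordinate $t$ by a sign $\alpha_i(z)$, and fixes the point $t=0$. When $\delta_i$ is $0$ or $2$, or when $\alpha_i(z)=1$, the scalar by which it acts on the stalk at $x_0$ is unchanged. Suppose that $\delta_i=1$ and $\alpha_i(z)=-1$. The quotient of the curve by $z$ is $\Gm$. The eigensheaf which is non-zero at $t=0$ is a tame local system on it, with Euler characteristic zero. So the scalar changes sign.

Since $\alpha(z)=(-\theta\alpha)(z)$, the total sign is $\prod_{\alpha\in\Sigma}\alpha(z)=(-1)^{h-h(z)}$.
\end{proof}

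\subsection{A generic twist}\label{sec twist}
Let $\lambda$ be the square of the determinant of $L$ acting on $\operatorname{Lie}V$. It is trivial on $L_x$ for all $x\in\Oo$. We may therefore define
\[
f:Y\to\Gm,\qquad f(y)=\lambda(l)\quad\text{if }r(y)=l\,r'(y).
\]
This function is invariant under $L$ and under all automorphisms of $\Dd$.

One of $\lambda^{\pm1}$ defines an ample line bundle on $G/LV$, which remains ample on $G_C/L_CV^C$. Hence $\langle\lambda,\alpha^\vee\rangle\neq0$ for every root $\alpha$ of $G_C$ outside $L_C$.

Given a finite group of automorphisms of $\Dd$, choose a prime $n$ that divides neither its order, nor $2p\ell|L^F|$, nor any of the integers $\langle\lambda,\alpha^\vee\rangle$ just considered, for $C$ among its solvable $p'$-subgroups. Let $\Ll$ be a Kummer local system of order $n$ on $\Gm$. On the data $\Dd^C$ we use the restrictions of $\lambda$ and $f$.

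If $\gamma$ belongs to our finite group and $W\subseteq Y$ is locally closed and $\gamma$-stable, then
\begin{equation}\label{eq untwist}
\tr(\gamma\,|\,W,f^*\Ll)=\tr(\gamma\,|\,W).
\end{equation}
Indeed, consider the $\mu_n$-covering $w^n=f$ of $W$. By \eqref{DLfix}, the trace of $\gamma\zeta$ on it vanishes for all $\zeta\neq1$ in $\mu_n$. So $\gamma$ has the same trace on all the $\mu_n$-isotypic components.

\begin{prop}\label{prop twisted}
\begin{enumerate}
\item For $x\in\Oo$, the cohomology $H_c^*(Y_x,f^*\Ll)$, with coefficients in $\KK$, $\Fl$ or $\Lambda$, is free of rank one and lies in degree $h$. The same holds for each $\Dd^C$, with $h(C)$ in place of $h$.
\item If $G\neq L$, then $z$ acts on $H_c^*(Z,f^*\Ll)$, with coefficients in $\KK$, by the scalar $\eta=(-1)^{h-h(z)}$.
\end{enumerate}
\end{prop}

\begin{proof}
On $Y_x$ we have $f^*\Ll=r^*\Ll_x$, where $\Ll_x$ is the pull-back of $\Ll$ to $Lx$ by $lx\mapsto\lambda(l)$. It is $\lambda^*\Ll$-equivariant for $B_L$. Stratifying $Lx$ by $B_L$-orbits and applying Lemma \ref{lem rank one} gives (1) over $\KK$ and $\Fl$, hence over $\Lambda$.

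For (2), take an $F$-stable maximal torus $T$ of $L$, a Borel subgroup $B_L=TU_L$ of $L$ and a character $\vartheta$ of $T^F$. Put
\[
E=\{l\in L\ |\ l^{-1}F(l)\in F(B_L)\}.
\]
This is the quotient by $T^F$ of the product of $T$ with the Deligne--Lusztig variety of $L$ attached to $U_L$. Pull $\Kk_\vartheta$ back to $E$ through $F(B_L)\to T$. Its cohomology is the tensor product of $H_c^*(T)$ with an isotypic component of the cohomology of that Deligne--Lusztig variety. Every irreducible representation of $L^F$ thus occurs in some $H_c^*(E,\Kk_\vartheta)$ \cite[\S7]{DL}. So it suffices to show that $z$ acts by $\eta$ on
\[
\big(H_c^*(E,\Kk_\vartheta)\otimes H_c^*(Z,f^*\Ll)\big)^{L^F}.
\]

Sending $(l,y)$ to $(l^{-1}y,b)$, where $F(b)=l^{-1}F(l)$, identifies $(E\times Z)/L^F$ with
\[
W=\{(y,b)\in Y\times B_L\ |\ r'(y)=F(b\cdot r(y))\}.
\]
The local system becomes $f^*\Ll\boxtimes\Kk_\vartheta$. The map $W\to\Oo$ given by $r'(y)$ is $z$-invariant, so we may work fibre by fibre.

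Fix $x\in\Oo$. Let $x_1=F^{-1}(x)$ and $\Ss=B_Lx_1$, and define $\varpi:B_L\to\Ss$ by $\varpi(b)=b^{-1}x_1$. The fibre at $x$ is empty unless $\Ss\subseteq Lx$. In that case its cohomology is
\[
H_c^*\big(Y_x\cap V\Ss,\ r^*(\Ll_x\otimes R\varpi_!\Kk_\vartheta)\big).
\]
The cohomology sheaves of $\Ll_x\otimes R\varpi_!\Kk_\vartheta$ are $\Kk$-equivariant for $\Kk=\lambda^*\Ll\otimes\Kk_\vartheta^{-1}$. The order of $\Kk_\vartheta$ is prime to $n$, so $\Kk$ satisfies the hypothesis of Lemma \ref{lem rank one}. By that lemma, the $(-\eta)$-eigenspace of $z$ vanishes.
\end{proof}

\subsection{The traces}

\begin{prop}\label{prop traces}
Let $\gamma$ be an automorphism of $\Dd$ of finite order, belonging to the finite group used to choose $n$. Then
\[
\tr(\gamma\,|\,Z)=(-1)^{h(\gamma_s)}\,|(\Oo^F)^\gamma|,\qquad
\tr(\gamma\,|\,Y_x,f^*\Ll)=(-1)^{h(\gamma_s)}\quad\text{for }x\in\Oo^\gamma.
\]
\end{prop}

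\begin{proof}
By \eqref{DLfix} and \eqref{eq untwist}, we may replace $\Dd$ by $\Dd^{\gamma_s}$ and assume that $\gamma=u$ has $p$-power order. By Proposition \ref{prop twisted}(1), the second trace is $(-1)^h$ times a root of unity of $p$-power order. It is an integer by \eqref{eq untwist}, and $p$ is odd, so it equals $(-1)^h$.

We prove the first formula by induction on $\dim G$. It does not involve $\lambda$ or $\Ll$, which we choose anew at each step, for the group generated by $u$ and $z$. If $G=L$, then $Z=\Oo^F$ and $h=0$. Otherwise, \eqref{eq untwist}, Proposition \ref{prop twisted}(2) and \eqref{DLfix} give
\[
\tr(u\,|\,Z)=\tr(u\,|\,Z,f^*\Ll)=\eta\tr(zu\,|\,Z,f^*\Ll)=\eta\tr(zu\,|\,Z)=\eta\tr(u\,|\,Z^z).
\]
The datum $\Dd^z$ has a smaller group $G$, and the same $L$ and $\Oo$. By induction the last trace is $(-1)^{h(z)}|(\Oo^F)^u|$, and the formula follows.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

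\subsection{The character $\eps_x$}\label{sec eps}
Return to the setting of the introduction. Let $x\in X_L^F$ and $\tau=\theta_x|_A$. By the end of Section \ref{sec localization}, the group $M=M_x$, the subgroups $V\cap M$ and $F(V)\cap M$, and $\Oo=X^\tau$ form a split datum, on which $\Gamma$ acts. In this paragraph $h$ refers to this datum.

Counting the roots whose sign is changed by $F$ gives the standard identity $(-1)^h=\sg(M)\sg(L)$, and the same holds in centralizers. By Propositions \ref{prop twisted}(1) and \ref{prop traces}, an element $\gamma\in\Gamma_x$ therefore acts on the line $H_c^h(Y_x,f^*\Ll)$ by
\[
(-1)^{h+h(\gamma_s)}=\eps_x(\gamma).
\]
So $\eps_x$ is a character. The algebraic group $L_x$ acts on $Y_x$ and preserves $f$, so $\eps_x$ is trivial on $(L_x^\circ)^F$.

\subsection{The split case}

\begin{prop}\label{prop split}
Let $\Dd$ be a split datum as in \S\ref{sec eps}, and let $e$ be the idempotent of a series of $L^F$ which is super-regular in $M$. Then $eH_c^*(Z,\Lambda)\simeq e\Lambda[\Oo^F,\eps]$ as $\Lambda\Gamma$-modules.
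\end{prop}

\begin{proof}
For a variety $W$ with an action of a finite group, Rickard constructs a bounded complex $\Cc(W)$ of $\ell$-permutation modules over $\Lambda$ which computes $H_c^*(W,\Lambda)$. For an $\ell$-subgroup $Q$, its Brauer construction $\Br_Q\Cc(W)$ is homotopy equivalent to $\Cc(W^Q)\otimes\Fl$ as a complex of modules over the normalizer of $Q$. See \cite[Theorem 4.2]{Ri1} and \cite[\S2]{BDR}.

Choose $n$ and $\Ll$ as in \S\ref{sec twist}, for the group $\Gamma$. The group $\Gamma\times\mu_n$ acts on
\[
Z'=\{(y,w)\in Y\times\Gm\ |\ r'(y)\in\Oo^F,\ w^n=f(y)\}.
\]
Put $\Cc=e\,\Cc(Z)$, and let $\Cc'$ be the $\mu_n$-isotypic summand of $e\,\Cc(Z')$ corresponding to $\Ll$. By \S\ref{sec eps}, the cohomology of $\Cc'$ is $e\Lambda[\Oo^F,\eps]$. We show that $\Cc$ and $\Cc'$ satisfy the hypotheses of Lemma \ref{lem rigidity}.

Let $Q\subseteq\Gamma$ be an $\ell$-subgroup. The cohomologies of $\Br_Q\Cc$ and $\Br_Q\Cc'$ are obtained by applying $\br_Q(e)$ to
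\begin{equation}\label{eq two}
H_c^*(Z^Q,\Fl)\qquad\text{and}\qquad\bigoplus_{x\in(\Oo^F)^Q}H_c^*(Y_x^Q,f^*\Ll\otimes\Fl).
\end{equation}
The second lies in degree $h(Q)$ by Proposition \ref{prop twisted}(1).

For the first, note that $Q$ acts on $M$ through its projection to $L^F$. By (BR3), the idempotent $\br_Q(e)$ is a sum of idempotents of series of $L_Q^F$ which are super-regular in $M_Q$. The variety $Z^Q$ is the disjoint union of the varieties $Z(\oo)$ formed with $M_Q$, where $\oo$ runs over the $L_Q$-orbits in $\Oo^Q$. In \eqref{eq shift} we now have $a=0$. So Proposition \ref{prop concentration} shows that $\Br_Q\Cc$ also has cohomology only in degree $h(Q)$.

Finally, let $\gamma$ be an $\ell'$-element of $N_\Gamma(Q)$. By Proposition \ref{prop traces} for the datum $\Dd^Q$, the virtual Brauer characters of the two spaces \eqref{eq two} have the same value at $\gamma$. They thus have the same class in the Grothendieck group of $\Fl N_\Gamma(Q)$. This remains true after applying the central idempotent $\br_Q(e)$. Lemma \ref{lem rigidity} now shows that $\Cc$ and $\Cc'$ are homotopy equivalent.
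\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $e=e_{s^{-1}}\in\Lambda L^F$. We first prove that
\begin{equation}\label{eq goal}
eH_c^*(\Zt(X),\Lambda)\simeq e\Lambda[X_L^F,\eps]
\end{equation}
as $\Lambda\Gamma$-modules.

Let $x\in X_L^F$, and suppose that $Lx$ contains no relevant point. Lemma \ref{lem irrelevant}, applied to the group $L$ and its symmetric variety $L/L_x^\circ$, gives $e\Lambda[L^F/(L_x^\circ)^F]=0$. By \S\ref{sec eps}, the module $e\Ind_{L_x^F}^{L^F}(\eps_x)$ is a quotient of this one, so it vanishes too. In particular, both sides of \eqref{eq goal} are zero if $X$ has no relevant point.

Otherwise, by Lemma \ref{lem relevant}, all relevant points lie in a single $X^\tau$. Since $F$ permutes them, $\tau$ commutes with $F$. Using \eqref{eq one stratum} and \eqref{eq shift}, then Propositions \ref{prop localization} and \ref{prop split}, we obtain
\[
eH_c^*(\Zt(X),\Lambda)\simeq eH_c^*(Z(X^\tau),\Lambda)\simeq eH_c^*(Z_M(X^\tau),\Lambda)\simeq e\Lambda[(X^\tau)^F,\eps].
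\]
The last module is $e\Lambda[X_L^F,\eps]$ by the previous paragraph. This proves \eqref{eq goal}.

Now let $\sigma$ be a $\Lambda L^Fe_s$-module. By \eqref{eq tensor}, (BR2) and \eqref{eq goal}, there is a functorial and $\Omega$-equivariant isomorphism
\[
\big(\Rr(\sigma)\otimes\Lambda[X^F]\big)_{G^F}\simeq\big(\sigma\otimes\Lambda[X_L^F,\eps]\big)_{L^F}.
\]
Both signed permutation modules are self-dual. Taking $\Lambda$-duals gives
\[
\Hom_{G^F}(\Rr(\sigma),\Lambda[X^F])\simeq\Hom_{L^F}(\sigma,\Lambda[X_L^F,\eps]).
\]
Since $\Rr$ is an equivalence and $X^F=G^F/K^F$, the theorem follows from Yoneda's lemma. \qed

\subsection{Proof of the corollaries}
Corollary \ref{cor periods} follows by extending scalars to $R$ and applying Shapiro's lemma. The formula in Corollary \ref{cor tori} is a special case of it.

Suppose that $\vartheta=\eps_x$ on $T_x^F$, as $\Fl$-valued characters. Let $\widetilde\vartheta$ be the Teichm\"uller lift of $\vartheta$. The character $\eps_x\widetilde\vartheta^{-1}$ of $T_x^F$ has $\ell$-power order, so it extends to a character $\chi$ of $T^F$ of $\ell$-power order. Then $\Rr(\widetilde\vartheta\chi)$ is a lift of $\pi$, and it is distinguished by Corollary \ref{cor periods}. Conversely, a period of a lift can be scaled so as to be integral and non-zero modulo the maximal ideal. \qed

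\section{Periods of general linear groups and their signs}

Let $\kk$ be a finite field of characteristic $p$, and let $R$ be an algebraically closed field of characteristic $\ell$. We consider three subgroups $H$ of $\GL_n(\kk)$:
\begin{itemize}
\item the \emph{Galois} subgroup $\GL_n(\kk_0)$, where $\kk/\kk_0$ is quadratic;
\item the \emph{linear} subgroup $\GL_{n/2}(\kk)\times\GL_{n/2}(\kk)$;
\item the \emph{twisted linear} subgroup $\GL_{n/2}(\kk')$, where $\kk'/\kk$ is quadratic.
\end{itemize}
In the first case, $G$ is obtained by restriction of scalars to $\kk_0$, and $X^F$ is the set of semilinear maps $c$ of $\kk^n$ with $c^2=1$. In the other two, $X^F$ is the set of $c\in\GL_n(\kk)$ which are conjugate to $-c$ and satisfy $c^2=a$, where $a$ is $1$ or a fixed non-square, respectively. In all cases $\theta_c$ is conjugation by $c$.

Let $\pi$ be an irreducible $R$-representation of $\GL_n(\kk)$, in the series of $s$. Then $L^F=\prod_{i\in I}\GL_{m_i}(\kk_i)$ is the centralizer of a product of fields $E=\prod_i\kk_i$. We have $\pi=\Rr(\sigma)$, where
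\[
\sigma=\bigotimes_{i\in I}\ (\xi_i\circ\det)\,\pi_i.
\]
Here $\pi_i$ is an irreducible unipotent representation of $\GL_{m_i}(\kk_i)$. The $\xi_i$ are characters of $\kk_i^\times$, regular over $\kk$ and pairwise non-conjugate. Write $\xi=(\xi_i)$ for the resulting character of $E^\times$.

There is at most one ring involution $\tau$ of $E$ which satisfies $\xi\circ\tau=\xi^{-1}$ and which induces on $\kk$ the Galois involution in the first case, and the identity in the others. We say that $s$ is \emph{self-dual} if $\tau$ exists and $m_{\tau(i)}=m_i$ for all $i$. In that case we define:
\begin{itemize}
\item $I_0$, the set of $i$ such that $\tau$ is the identity on $\kk_i$;
\item $I_1$, the set of the other indices fixed by $\tau$;
\item $I_2$, a set of representatives of the pairs of indices exchanged by $\tau$.
\end{itemize}
The set $I_0$ is empty in the Galois case. In the other cases $i\in I_0$ means that $\kk_i=\kk$ and $\xi_i^2=1$. Let $n_0=\sum_{i\in I_0}m_i$, which is even. Let $\pi_0$ be the representation of $\GL_{n_0}(\kk)$ attached to the factors indexed by $I_0$, and let $H_0\subseteq\GL_{n_0}(\kk)$ be the subgroup of the same type as $H$.

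\begin{theo}\label{thm GLn}
If $s$ is not self-dual, then $\pi$ is not distinguished by $H$. If $s$ is self-dual, then
\[
\Hom_H(\pi,R)\simeq\Hom_{H_0}(\pi_0,R)\otimes\bigotimes_{i\in I_1}\Hom_{\GL_{m_i}(\kk_i^\tau)}(\pi_i,R)\otimes\bigotimes_{i\in I_2}\Hom_{\GL_{m_i}(\kk_i)}(\pi_{\tau(i)}\circ\tau,\pi_i^\vee).
\]
In the linear and twisted linear cases, suppose moreover that $I_0$ is empty. Choose $\delta=(\delta_i)\in E^\times$ with $\tau(\delta)=-\delta$. Then the non-trivial element $w$ of $\Omega$ acts on $\Hom_H(\pi,R)$ by the scalar
\[
\prod_{i\in I_1}\big(-\xi_i(\delta_i)\big)^{m_i}\prod_{i\in I_2}\xi_i(-1)^{m_i}.
\]
\end{theo}

\begin{proof}
A point $c\in X_L^F$ normalizes $E$ and induces an involution $\tau_c$ on it. The local systems $\Kk$ in the class of $s$ are pulled back from the Kummer local system of $\xi$ by the map $T\to L/[L,L]$, whose kernel is connected. So $Lc$ contains a relevant point only if $\xi\circ\tau_c=\xi^{-1}$. By the proof of Theorem \ref{main}, only the $\tau$-semilinear $c$ contribute to Corollary \ref{cor periods}. They exist only if $s$ is self-dual. The groups $L_c$ are connected, so $\eps_c$ is trivial on $L_c^F$.

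Such a $c$ is a direct sum over the orbits of $\tau$ on $I$. For $i\in I_1$, its component is unique up to conjugacy, by Hilbert's Theorem 90 and the surjectivity of the norm. Its centralizer is $\GL_{m_i}(\kk_i^\tau)$. For $i\in I_2$, its component is again unique up to conjugacy, and its centralizer is $\GL_{m_i}(\kk_i)$, embedded by $g\mapsto(g,\tau(g))$. The character $\xi\circ\det$ is trivial on these centralizers, because $\xi$ is trivial on the norms $t\tau(t)$.

In the linear and twisted linear cases, these components are conjugate to their opposites, by an element on which $\tau$ acts by $-1$. So the component of $c$ indexed by $I_0$ runs over exactly the points which contribute to $\Hom_{H_0}(\pi_0,R)$. Applying Corollary \ref{cor periods} to $\pi$ and to $\pi_0$ gives the product formula.

Suppose now that $I_0$ is empty. The element $w$ acts on $X$ by $c\mapsto-c$. So $(\delta,w)$ is a central element of $\Gamma$ which fixes $c$, and $w$ acts on periods by $\eps_c(\delta,w)\,\sigma(\delta)^{-1}$. Irreducible unipotent representations have trivial central character. Hence $\sigma(\delta)$ is the sign
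\[
\prod_{i\in I_1}\xi_i(\delta_i)^{m_i}\prod_{i\in I_2}\xi_i(-1)^{m_i}.
\]
The group $M_c$ is the centralizer of $E^\tau$, and the centralizer of $\delta$ in it is $L$. So $\eps_c(\delta,w)=\sg(M_c)\sg(L)$. An index $i\in I_1$ contributes $2m_i$ to the rank of $M_c$ and $m_i$ to that of $L$, while an index in $I_2$ contributes $2m_i$ to both. Therefore $\eps_c(\delta,w)=\prod_{i\in I_1}(-1)^{m_i}$.
\end{proof}

\appendix

\section{Rigidity of pure complexes of permutation modules}

Let $\Gamma$ be a finite group. Complexes are bounded complexes of $\ell$-permutation modules, that is, of direct summands of finitely generated permutation modules. We use the following result of Bouc \cite[\S6]{Bo}: a complex whose Brauer constructions at all $\ell$-subgroups have cohomology only in one fixed degree is homotopy equivalent to an $\ell$-permutation module placed in that degree. In particular, a complex whose Brauer constructions are all acyclic is contractible. These statements hold over $\Lambda$ as well as over $\Fl$, since morphisms of $\ell$-permutation modules lift.

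\begin{lemm}\label{lem rigidity}
Let $\Cc$ and $\Cc'$ be complexes of $\ell$-permutation $\Lambda\Gamma$-modules. Suppose that, for every $\ell$-subgroup $Q$, the complexes $\Br_Q\Cc$ and $\Br_Q\Cc'$ have cohomology only in one common degree $h(Q)$, and have the same class in the Grothendieck group of $\Fl N_\Gamma(Q)$. Then $\Cc$ and $\Cc'$ are homotopy equivalent.
\end{lemm}

\begin{proof}
The homotopy category has the Krull--Schmidt property, and the hypotheses survive the removal of a common summand. So we may assume that $\Cc$ and $\Cc'$ have no non-zero common summand there. Suppose that $\Cc\oplus\Cc'$ is not contractible, and choose $Q$ maximal such that $\Br_Q(\Cc\oplus\Cc')$ is not acyclic.

Put $\overline N=N_\Gamma(Q)/Q$. The Brauer constructions of $\Br_Q\Cc$ at the non-trivial $\ell$-subgroups of $\overline N$ are acyclic. By Bouc's result, $\Br_Q\Cc$ is homotopy equivalent to a shift of an $\ell$-permutation $\Fl\overline N$-module $J$. The Brauer constructions of $J$ at non-trivial subgroups vanish, so $J$ is projective. Define $J'$ in the same way. These projective modules have the same Brauer character, so $J\simeq J'\neq0$.

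The Brauer construction commutes with duals and tensor products of $\ell$-permutation modules. So all Brauer constructions of $\Cc^\vee\otimes\Cc'$ have cohomology only in degree $0$, and this complex is homotopy equivalent to a module $\Pi$. The group of homotopy classes of maps $\Cc\to\Cc'$ is $\Pi^\Gamma$, and $\Br_Q\Pi=\Hom_{\Fl}(J,J')$.

The formula $\Br_Q\circ\operatorname{Tr}_Q^\Gamma=\operatorname{Tr}_1^{\overline N}\circ\Br_Q$ shows that the image of $\Pi^\Gamma$ in $\Br_Q\Pi$ contains all traces from the trivial subgroup of $\overline N$. As $J$ is projective, every $\overline N$-equivariant map $J\to J'$ is such a trace. By symmetry, there are $\phi:\Cc\to\Cc'$ and $\psi:\Cc'\to\Cc$ such that $\psi\phi$ induces the identity on $J$. Then $\psi\phi$ is not in the radical of the endomorphism ring of $\Cc$. Hence $\Cc$ and $\Cc'$ have a non-zero common summand, a contradiction.
\end{proof}

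\end{document}
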